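\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\og}[1]{\overrightarrow{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of the arc-density bound for\\ pushably $3$-critical oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Das, Pavan, Sen and Taruni proved that, with four exceptions, a pushably $3$-critical oriented graph on $n$ vertices has at least $\frac{15n+2}{13}$ arcs. Their proof uses twenty-six reducible configurations, discharging and a computer check. We give a short, self-contained proof that uses none of these. We adapt an approximation method of Alon, Buci\'c and Davies, recently applied to flows by Jafari and by Naserasr, and obtain the asymptotically stronger bound $\frac{6n-3}{5}$ with a single exception. This leaves only graphs with at most $n+2$ arcs, which we treat by hand. As a by-product, oriented planar and projective planar graphs of girth at least $12$ are pushably $3$-colorable.
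\end{abstract}

\section{Introduction}

By an \textit{oriented graph} we mean an orientation $\og{G}$ of a finite simple graph $G$. We write $V(\og{G})$ and $A(\og{G})$ for its vertex set and arc set. A \textit{homomorphism} between oriented graphs is a map of the vertices that sends arcs to arcs, preserving their directions. \textit{Pushing} a vertex reverses all arcs at that vertex. We write $\og{G}\equiv_p\og{H}$, and call the two graphs \textit{push equivalent}, if some sequence of pushes turns $\og{G}$ into a copy of $\og{H}$. The graph $\og{G}$ is \textit{pushably $3$-colorable} if a graph push equivalent to it has a homomorphism to an oriented graph on three vertices. It is \textit{pushably $3$-critical} if all its proper subgraphs have this property while $\og{G}$ itself does not.

Four graphs play a special role. The first, $\og{C}_{-4}$, is a directed $4$-cycle with one arc reversed. Each of the other three, $\og{E}_1,\og{E}_2,\og{E}_3$, is an oriented subdivision of $K_4$ with $13$ vertices and $15$ arcs. It consists of a directed $6$-cycle, made of paths from $x$ to $y$, from $y$ to $z$ and from $z$ to $x$ of respective lengths $\alpha,\beta,\gamma$, together with paths $P_x,P_y,P_z$ from $x,y,z$ to a fourth vertex $v$. Table~\ref{tab exceptions} gives the details.

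\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $(\alpha,\beta,\gamma)$ & $P_x$ & $P_y$ & $P_z$ & $x,y,z,v$ in \cite[Fig.~2]{DPST}\\
\hline
$\og{E}_1$ & $(1,4,1)$ & ${+}$ & ${+}{+}{+}{-}$ & ${-}{-}{-}{-}$ & $v_4,v_1,v_3,v_2$\\
$\og{E}_2$ & $(2,2,2)$ & ${+}{+}{+}$ & ${+}{+}{+}$ & ${+}{+}{+}$ & $v_1,v_3,v_2,v_4$\\
$\og{E}_3$ & $(2,3,1)$ & ${+}{+}$ & ${-}{+}{+}{+}$ & ${-}{-}{-}$ & $v_3,v_1,v_4,v_2$\\
\hline
\end{tabular}
\caption{The graphs $\og{E}_i$. Each path is read towards $v$, with $+$ for a forward arc and $-$ for a backward arc.}
\label{tab exceptions}
\end{table}

The purpose of this article is to give a short proof of the following theorem.

\begin{theorem}[Das, Pavan, Sen and Taruni~\cite{DPST}]\label{th main}
If a pushably $3$-critical oriented graph $\og{G}$ is push equivalent to none of $\og{C}_{-4}$, $\og{E}_1$, $\og{E}_2$, $\og{E}_3$, then
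$$|A(\og{G})|\geq\frac{15|V(\og{G})|+2}{13}.$$
Equality holds for some such graph.
\end{theorem}

We derive it from the next bound, which is the larger of the two on $17$ or more vertices.

\begin{theorem}\label{th six fifths}
Every pushably $3$-critical oriented graph $\og{G}\not\equiv_p\og{C}_{-4}$ satisfies
$$|A(\og{G})|\geq\frac{6|V(\og{G})|-3}{5}.$$
\end{theorem}

\subsection{Preliminaries}

Paths, cycles, trees and connectivity refer to the underlying graph, and lengths count arcs. For a real function $w$ on the arcs and a set of arcs or a subgraph $F$, we write $w(F)$ for the sum of $w_e$ over the arcs $e$ of $F$. The \textit{rank} $\rk(F)$ is the number of arcs in a maximal forest of $F$. For a real number $t$, let $\|t\|$ be its distance to the nearest integer. The only graph-theoretic results we assume in the proofs of the two theorems are the ear decomposition of $2$-connected graphs and the weighted matrix-tree theorem, stated in~\eqref{eq matrix tree}.

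In this article, a \textit{coloring} of $\og{G}$ is a map $\phi:V(\og{G})\to\Z_6$ such that
$$\phi(v)-\phi(u)\in\{1,2\}\quad\text{for every arc }uv.$$
This is the anti-twinned triangle of Klostermeyer and MacGillivray~\cite{KM}, written as a circulant, and the next proposition is a special case of their work.

\begin{proposition}\label{prop Z6}
An oriented graph is pushably $3$-colorable if and only if it has a coloring.
\end{proposition}

\begin{proof}
Since $\{1,2\}+3=-\{1,2\}$ in $\Z_6$, a coloring remains a coloring if we push a vertex and add $3$ to its color. Doing so at all vertices of odd color gives a homomorphism to the directed triangle on $0,2,4$. Conversely, the directed and the transitive triangle have the colorings $0,2,4$ and $0,1,2$. Colorings pull back along homomorphisms, and we have just seen that pushing does not affect their existence.
\end{proof}

Traverse a colored path $P$ of length $\ell$ from $x$ to $y$, and let $q=q(P)$ be the number of backward arcs. A forward step adds $1$ or $2$ to the color, and a backward step adds $4$ or $5$. Call a step \textit{high} if it adds $2$ or $5$. If there are $t$ high steps, then
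\begin{equation}\label{eq path}
\phi(y)=\phi(x)+\ell+3q+t,
\end{equation}
and every $t\in\{0,\ldots,\ell\}$ can occur. Given $\phi(x)$, we say that $P$ \textit{forbids} at $y$ the colors not of this form. An \textit{interval} is a set of cyclically consecutive elements of $\Z_6$. We obtain the following version of the path table in~\cite{DPST}.

\begin{observation}\label{obs path}
A path of length at least $5$ forbids no color. A path of length $\ell\leq4$ forbids an interval of size $5-\ell$, namely the translate by $\phi(x)$ of the corresponding entry of Table~\ref{tab paths}.
\end{observation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\ell=1$ & $\ell=2$ & $\ell=3$ & $\ell=4$\\
\hline
$q$ even & $\{3,4,5,0\}$ & $\{5,0,1\}$ & $\{1,2\}$ & $\{3\}$\\
$q$ odd & $\{0,1,2,3\}$ & $\{2,3,4\}$ & $\{4,5\}$ & $\{0\}$\\
\hline
\end{tabular}
\caption{The colors forbidden at $y$ when $\phi(x)=0$.}
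\label{tab paths}
\end{table}

By pushing internal vertices of $P$, one after another, we can give $P$ any orientation with the same parity of $q$. All of this applies to a cycle too, viewed as a path with $x=y$.

\begin{observation}\label{obs critical}
Let $\og{G}$ be pushably $3$-critical. Then
\begin{enumerate}[(i)]
\item $G$ is $2$-connected;
\item every path whose internal vertices have degree $2$ in $G$ has length at most $4$;
\item either $\og{G}\equiv_p\og{C}_{-4}$ or $|A(\og{G})|>|V(\og{G})|$.
\end{enumerate}
\end{observation}

\begin{proof}
Colorings of the blocks of a graph can be translated so as to agree at the cut vertices, which gives (i). If (ii) failed, we could delete the internal vertices of the path, color the rest, and extend by Observation~\ref{obs path}. For (iii), a $2$-connected graph with no more edges than vertices is a cycle. A cycle has no coloring exactly when its entry in Table~\ref{tab paths} contains $0$. As $\ell\geq3$, this means that $\ell=4$ and $q$ is odd.
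\end{proof}

\subsection{Motivations and applications}

Theorem~\ref{th main} is an oriented counterpart of the bound of Kostochka and Yancey~\cite{KY} for minimal non-$3$-colorable graphs. The proof in~\cite{DPST}, the only earlier one that we know, follows their potential method. It establishes a gap lemma and several structural lemmas, one of them by computer, reduces twenty-six configurations, and ends with five discharging rules and an analysis of the remaining charge. From that method we keep one idea: choose a subgraph of least potential, color it by criticality, and collapse it.

Our main tool comes from the theory of flows. Jafari~\cite{Jafari} used a lattice method of Alon, Buci\'c and Davies~\cite{ABD} to find orientations with prescribed outdegrees modulo an integer. Naserasr~\cite[Section~3]{Naserasr} gave a version with edge-dependent errors, proved by weighting spanning trees and minimizing an energy, and applied it to circular colorings of signed planar graphs. Lemma~\ref{lem approx} below is an edge-dependent form of \cite[Lemma~3]{Jafari} for incidence matrices, and its proof is the dual of Naserasr's. The weights in it are those of the maximum entropy spanning trees of~\cite{AGMOS}. We claim no novelty for this lemma, but we prove it in full.

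The plan of allowing a small excess error and removing it by integrality also appears in Jafari's density bound for $3$-flow-critical graphs~\cite[Section~10]{Jafari}. Our contribution is to carry it out for colorings of arbitrary oriented graphs, where planar duality is not available (Lemma~\ref{lem density}), and to determine the exceptions by hand.

Theorem~\ref{th six fifths} also improves one of the applications in~\cite{DPST}.

\begin{corollary}\label{cor girth}
Every orientation of a planar or projective planar graph of girth at least $12$ is pushably $3$-colorable.
\end{corollary}

\begin{proof}
Otherwise it has a pushably $3$-critical subgraph, with $n$ vertices and $m$ arcs, say. This subgraph is $2$-connected and has girth at least $12$, so Euler's formula gives $n-m+\frac{2m}{12}\geq1$. Thus $5m\leq6n-6$, contrary to Theorem~\ref{th six fifths}.
\end{proof}

Girth $16$ was obtained in~\cite{BKNRS} and girth $15$ in~\cite{DPST}. The corollary includes the statement for planar graphs of girth $13$ in~\cite{BKKW}, whose proof is reported in~\cite{DPST} to contain an error. Its planar case can also be deduced from~\cite{Jafari} by duality.

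\section{Proof of Theorem~\ref{th main}}

We begin with tightness. Join two vertices $x$ and $y$ by four internally disjoint paths, two of length $3$ and two of length $4$, using both parities of $q$ for each length. When $\phi(x)=0$, the paths forbid $\{1,2\}$, $\{4,5\}$, $\{3\}$ and $\{0\}$ at $y$. These sets partition $\Z_6$. So there is no coloring, but there is one as soon as any arc is deleted. This pushably $3$-critical graph has $12$ vertices and $14=\frac{15\cdot12+2}{13}$ arcs.

For the lower bound, note that a coloring asks for integers whose difference along each arc is within $\frac12$ of $\frac32$ modulo $6$. In a graph that is too sparse, we shall find real numbers that almost achieve this, and then round them.

\subsection{Approximation modulo one}

\begin{lemma}\label{lem approx}
Let $D$ be a connected directed multigraph, with loops allowed. Let $\mu:A(D)\to\R$ satisfy $\mu(F)<\rk(F)$ for every non-empty $F\subseteq A(D)$. Then for every $a:A(D)\to\R$ there is an $f:V(D)\to\R$ such that
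$$\|f(v)-f(u)-a_e\|\leq\frac{1-\mu_e}{2}\quad\text{for every arc }e=uv.$$
\end{lemma}

\begin{proof}
A loop $e$ has $\mu_e<0$, so its inequality always holds. We may therefore assume that $d=|V(D)|-1\geq1$. Identify $\R^d$ with the functions on $V(D)$ that vanish at a fixed vertex. For each arc $e=uv$, define $b_e\in\Z^d$ by $b_e^{\T}f=f(v)-f(u)$.

\medskip
\noindent\textbf{Step 1: choosing weights.} For $\theta\in[0,\infty)^{A(D)}$, put $c_e=\exp(\theta_e)$ and $L=\sum_e c_eb_eb_e^{\T}$. The matrix-tree theorem states that
\begin{equation}\label{eq matrix tree}
\det L=\sum_{T}\prod_{e\in T}c_e,
\end{equation}
where $T$ runs over the spanning trees of $D$. We claim that
$$\Phi(\theta)=\log\det L-\sum_e\mu_e\theta_e$$
attains a minimum. Let $\delta>0$ be the least value of $\rk(F)-\mu(F)$ over non-empty sets $F$, and let $F_t=\{e:\theta_e>t\}$. Build a spanning tree $T$ greedily, examining the arcs in order of decreasing $\theta_e$. Then $|T\cap F_t|=\rk(F_t)$ for all $t$. Keeping only the term of $T$ in~\eqref{eq matrix tree}, we get
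$$\Phi(\theta)\geq\theta(T)-\sum_e\mu_e\theta_e=\int_0^\infty\bigl(\rk(F_t)-\mu(F_t)\bigr)\,dt\geq\delta\max_e\theta_e.$$
As $\Phi$ is continuous, the claim follows.

Fix $c$ and $L$ at a minimum, and put $p_e=c_e\,b_e^{\T}L^{-1}b_e$. We have
$$\frac{\partial\Phi}{\partial\theta_e}=\operatorname{tr}\bigl(L^{-1}c_eb_eb_e^{\T}\bigr)-\mu_e=p_e-\mu_e.$$
Since we are free to increase $\theta_e$, it follows that $p_e\geq\mu_e$ for every arc $e$.

\medskip
\noindent\textbf{Step 2: least squares.} The function $Q(f)=\sum_j c_j\|b_j^{\T}f-a_j\|^2$, where $j$ runs over the arcs, is continuous and $\Z^d$-periodic. Let $f$ minimize it, and choose $r_j\in[-\frac12,\frac12]$ congruent to $b_j^{\T}f-a_j$ modulo $1$. For every $h\in\R^d$ and all integers $k_j$,
\begin{equation}\label{eq energy}
\sum_j c_jr_j^2=Q(f)\leq Q(f+h)\leq\sum_j c_j\bigl(r_j+b_j^{\T}h-k_j\bigr)^2.
\end{equation}
When all $k_j$ are zero, this says that the right side is least at $h=0$. Hence $\sum_j c_jr_jb_j=0$.

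Now fix an arc $e$ and a sign $\sigma=\pm1$. Take $k_e=\sigma$, all other $k_j=0$, and $h=\sigma c_eL^{-1}b_e$. Then $h^{\T}Lh=\sigma c_eb_e^{\T}h=c_ep_e$, so expanding~\eqref{eq energy} gives
$$0\leq h^{\T}Lh-2\sigma c_e\bigl(r_e+b_e^{\T}h\bigr)+c_e=c_e\,(1-p_e-2\sigma r_e).$$
This holds for both signs, and therefore $2|r_e|\leq1-p_e\leq1-\mu_e$.
\end{proof}

\subsection{Using criticality}

\begin{lemma}\label{lem density}
Let $\og{G}=(V,A)$ be pushably $3$-critical. If $w:A\to[0,\infty)$ satisfies $w(C)\leq1$ for every cycle $C$, then
$$5|A|\geq6(|V|-1)+2w(A).$$
\end{lemma}

\begin{proof}
Suppose the inequality fails. It still fails after multiplying $w$ by a constant slightly smaller than $1$, so we may assume that $w(C)<1$ for every cycle $C$. Put $\mu_e=(5-2w_e)/6$, and define the \textit{potential} of $F\subseteq A$ by
$$\rho(F)=\rk(F)-\mu(F).$$
As $\rk(A)=|V|-1$, our supposition says that $\rho(A)>0=\rho(\emptyset)$. Let $B$ be a largest set of minimum potential. Then $B\neq A$, so by criticality $(V,B)$ has a coloring $\phi$. We regard its values as integers.

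Let $D$ be obtained from $\og{G}$ by contracting the arcs of $B$, keeping all other arcs. For every non-empty $F\subseteq A\setminus B$ we have $\rho(B\cup F)>\rho(B)$, so the rank of $F$ in $D$ is
$$\rk(B\cup F)-\rk(B)>\mu(F).$$
Apply Lemma~\ref{lem approx} to $D$, with $a_e=\frac16\bigl(\frac32-\phi(v)+\phi(u)\bigr)$ for $e=uv\in A\setminus B$. View the resulting $f$ as a function on $V$ that is constant on each component of $(V,B)$, and set $g=\phi+6f$. Since $6\cdot\frac{1-\mu_e}{2}=\frac12+w_e$, for every arc $e=uv\in A\setminus B$ there is an integer $k_e$ with
\begin{equation}\label{eq almost}
6k_e+1-w_e\;\leq\;g(v)-g(u)\;\leq\;6k_e+2+w_e.
\end{equation}
Such an integer also exists for $e\in B$, because then $g(v)-g(u)=\phi(v)-\phi(u)$.

It remains to round $g$, which we do by the standard shortest path argument. Let it cost $6k_e+2$ to traverse $e$ forwards and $-6k_e-1$ to traverse it backwards. By~\eqref{eq almost}, either step costs at least the change in $g$ minus $w_e$. So going around a cycle $C$ in either direction costs at least $-w(C)>-1$. This cost is an integer, and hence is non-negative. Going along an arc and straight back costs $1$. Every closed walk decomposes into closed walks of these two kinds, so none has negative cost.

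Consequently, the least cost $\psi(v)$ of a walk from a fixed vertex to $v$ is a well-defined integer. For each arc $e=uv$, extending cheapest walks along $e$ in the two directions shows that
$$6k_e+1\leq\psi(v)-\psi(u)\leq6k_e+2.$$
Thus $\psi$ modulo $6$ is a coloring of $\og{G}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th six fifths}]
Apply Lemma~\ref{lem density} with $w_e=1/|V|$ for all $e$. By Observation~\ref{obs critical}(iii), $w(A)>1$. Hence $5|A|>6|V|-4$, and both sides are integers.
\end{proof}

\subsection{The exceptional graphs}

\begin{lemma}\label{lem theta}
No pushably $3$-critical oriented graph has exactly one more arc than it has vertices.
\end{lemma}

\begin{proof}
Being $2$-connected, such a graph consists of three internally disjoint paths between two vertices $x$ and $y$. Give $x$ the color $0$. By criticality, the three intervals forbidden at $y$ cover $\Z_6$, and no two of them do. In particular, none contains another.

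Two of the paths have lengths of the same parity. By Table~\ref{tab paths}, their intervals are nested, or cover $\Z_6$, or are disjoint and separated by two non-empty gaps. Only the last case is possible here. But then the third interval contains both gaps, and so it contains one of the first two intervals, a contradiction.
\end{proof}

\begin{lemma}\label{lem K4}
A pushably $3$-critical oriented graph $\og{G}$ with $13$ vertices and $15$ arcs is push equivalent to $\og{E}_1$, $\og{E}_2$ or $\og{E}_3$.
\end{lemma}

\begin{proof}
By ear decomposition, $G$ consists of three internally disjoint paths $P_1,P_2,P_3$ with common ends, and one further ear $P$. Suppose that both ends of $P$ lie on one of these paths, say $P_1$, and let $P'$ be the subpath of $P_1$ between them. Give weight $\frac12$ to one arc in each of $P,P',P_2,P_3$, and weight $0$ to all other arcs. No cycle uses three of the four chosen arcs, since it would properly contain the cycle $P\cup P'$ or the cycle $P_2\cup P_3$. Lemma~\ref{lem density} now gives $75\geq72+4$, which is false. Hence $G$ is a subdivision of $K_4$. Each of its six paths has length at most $4$, by Observation~\ref{obs critical}(ii).

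The four subdivided triangles have total length $30$, so one of them, $C$, has length $|C|\leq7$. Name its branch vertices $x,y,z$ so that the lengths $\alpha,\beta,\gamma$ of its paths $xy,yz,zx$ satisfy $\beta\geq\alpha\geq\gamma$. Let $P_x,P_y,P_z$ be the paths from $x,y,z$ to the fourth branch vertex $v$.

Traverse $C$ in the order $x,y,z$. Call an integer triple $(t_1,t_2,t_3)$ in $[0,\alpha]\times[0,\beta]\times[0,\gamma]$ \textit{admissible} if
$$|C|+3q(C)+t_1+t_2+t_3\equiv0\pmod 6.$$
By~\eqref{eq path}, each admissible triple gives a coloring of $C$ with $\phi(x)=0$ and with $t_1,t_2,t_3$ high steps on the three paths. For this coloring, $P_x,P_y,P_z$ forbid at $v$ the sets $X$, $Y+t_1$, $Z+t_1+t_2$, where $X,Y,Z$ are intervals that do not depend on the triple. Their sizes lie between $1$ and $4$, and
$$|X|+|Y|+|Z|=3\cdot5-(15-|C|)=|C|.$$
Since $\og{G}$ has no coloring,
\begin{equation}\label{eq cover}
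X\cup(Y+t_1)\cup(Z+t_1+t_2)=\Z_6\quad\text{for every admissible triple.}
\end{equation}
By criticality $C$ has a coloring, so an admissible triple exists. Therefore $|C|\in\{6,7\}$.

\medskip
\noindent\textbf{Case 1: $|C|=7$.} Here $\alpha,\beta\geq2$, because $\beta\leq4$. Interchanging the names $x$ and $z$ preserves this property and replaces $q(C)$ by $7-q(C)$. So we may assume that $q(C)$ is odd.

The triples $(0,2,0)$, $(1,1,0)$, $(2,0,0)$ are then admissible. By~\eqref{eq cover}, the complement of $X\cup(Z+2)$ lies in $Y\cap(Y+1)\cap(Y+2)$. The complement has at least $|Y|-1$ elements, while the intersection has $\max\{|Y|-2,0\}$. Hence $|Y|=1$ and $X\cup(Z+2)=\Z_6$. As $Y\cap(Y+1)=\emptyset$, the admissible triples $(0,1,1)$ and $(1,0,1)$ likewise give $X\cup(Z+1)=\Z_6$. But $|X|+|Z|=6$, so the distinct intervals $Z+1$ and $Z+2$ both equal the complement of $X$, a contradiction.

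\medskip
\noindent\textbf{Case 2: $|C|=6$.} Now $(\alpha,\beta,\gamma)$ is $(1,4,1)$, $(2,2,2)$ or $(2,3,1)$, and the three intervals in~\eqref{eq cover} partition $\Z_6$. Only two such partitions are possible, since $X$ is followed either by the translate of $Y$ or by the translate of $Z$. If $q(C)$ were odd, the admissible triples $(1,1,1)$, $(1,2,0)$, $(0,2,1)$ would give three. So $q(C)$ is even. By pushing vertices of $C$, and then $v$ if necessary, we may assume that $q(C)=0$ and that $q(P_x)$ is even.

The admissible triples are $(0,0,0)$ and $(\alpha,\beta,\gamma)$, so the two partitions are $(X,Y,Z)$ and $(X,Y+\alpha,Z-\gamma)$. If the cyclic order in the first were $X,Z,Y$, then passing to the second would move $Y$ by $-|Z|$ and $Z$ by $|Y|$. This would give $\alpha+\gamma=(6-|Z|)+(6-|Y|)>6$, which is impossible. So the order is $X,Y,Z$, and passing to the second partition moves $Y$ by $|Z|$ and $Z$ by $-|Y|$. Thus
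$$|Z|=\alpha,\qquad|Y|=\gamma,\qquad|X|=\beta,$$
and $P_x,P_y,P_z$ have lengths $5-\beta$, $5-\gamma$, $5-\alpha$, as in Table~\ref{tab exceptions}.

Table~\ref{tab paths} now determines $X$, and hence $Y$ and $Z$. The triple $(0,0,0)$ gives $\phi(y)=\alpha$ and $\phi(z)=\alpha+\beta$, so the same table yields the two remaining parities:
$$
\begin{array}{c|ccc|cc}
(\alpha,\beta,\gamma) & X & Y & Z & q(P_y) & q(P_z)\\
\hline
(1,4,1) & \{3,4,5,0\} & 1+\{0\} & 5+\{3\} & \text{odd} & \text{even}\\
(2,2,2) & \{1,2\} & 2+\{1,2\} & 4+\{1,2\} & \text{even} & \text{even}\\
(2,3,1) & \{5,0,1\} & 2+\{0\} & 5+\{4,5\} & \text{odd} & \text{odd}
\end{array}
$$
These parities agree with Table~\ref{tab exceptions}. Pushing internal vertices of $P_x,P_y,P_z$ therefore turns $\og{G}$ into $\og{E}_1$, $\og{E}_2$ or $\og{E}_3$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th main}]
Tightness was shown at the start of this section. Let $\og{G}\not\equiv_p\og{C}_{-4}$ be pushably $3$-critical, with $n$ vertices and $n+k$ arcs. Suppose that it violates the bound, that is, $13k\leq2n+1$. Theorem~\ref{th six fifths} says that $n\leq5k+3$, so
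$$13k\leq2n+1\leq10k+7.$$
Hence $k\leq2$. By Observation~\ref{obs critical}(iii) and Lemma~\ref{lem theta}, we have $k=2$, and the displayed inequalities force $n=13$. By Lemma~\ref{lem K4}, $\og{G}$ is push equivalent to $\og{E}_1$, $\og{E}_2$ or $\og{E}_3$.
\end{proof}

\begin{rem}
All four exceptions are necessary. For $\og{C}_{-4}$ this is clear from Table~\ref{tab paths}. In $\og{E}_i$, both admissible triples of Case~2 give a partition of $\Z_6$, so there is no coloring. A proper critical subgraph would have at most one more arc than it has vertices. It would then be a $4$-cycle, by Observation~\ref{obs critical}(iii) and Lemma~\ref{lem theta}, whereas $E_i$ has girth $6$. So each $\og{E}_i$ is pushably $3$-critical, and it attains equality in Theorem~\ref{th six fifths}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{ABD}
N.~Alon, M.~Buci\'c and J.~Davies.
\newblock Lemma~7 of their 2026 paper, cited here as quoted in \cite[Section~2]{Jafari}.

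\bibitem{AGMOS}
A.~Asadpour, M.~X. Goemans, A.~Madry, S.~Oveis Gharan and A.~Saberi.
\newblock An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem.
\newblock \emph{Operations Research}, 65:1043--1061, 2017.

\bibitem{BKKW}
O.~V. Borodin, S.-J. Kim, A.~V. Kostochka and D.~B. West.
\newblock Homomorphisms from sparse graphs with large girth.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 90:147--159, 2004.

\bibitem{BKNRS}
O.~V. Borodin, A.~V. Kostochka, J.~Ne\v{s}et\v{r}il, A.~Raspaud and \'E.~Sopena.
\newblock On universal graphs for planar oriented graphs of a given girth.
\newblock \emph{Discrete Mathematics}, 188:73--85, 1998.

\bibitem{DPST}
T.~Das, Pavan~P~D, S.~Sen and S.~Taruni.
\newblock On arc-density of pushably $3$-critical oriented graphs.
\newblock arXiv:2509.10182, 2025.

\bibitem{Jafari}
A.~Jafari.
\newblock The modular Nash--Williams theorem.
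\newblock arXiv:2610.07034, 2026.

\bibitem{KM}
W.~F. Klostermeyer and G.~MacGillivray.
\newblock Homomorphisms and oriented colorings of equivalence classes of oriented graphs.
\newblock \emph{Discrete Mathematics}, 274:161--172, 2004.

\bibitem{KY}
A.~Kostochka and M.~Yancey.
\newblock Ore's conjecture for $k=4$ and Gr\"otzsch's theorem.
\newblock \emph{Combinatorica}, 34:323--329, 2014.

\bibitem{Naserasr}
R.~Naserasr.
\newblock Jaeger conjecture and Jaeger-Zhang conjecture.
\newblock arXiv:2611.08862, 2026.

\end{thebibliography}

\end{document}
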